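\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uH}{\underline H}
\newcommand{\shape}{\operatorname{shape}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\SYT}{\operatorname{SYT}}
\newcommand{\mGamma}{\Gamma^{\mathsf{row}}}
\newcommand{\nGamma}{\Gamma^{\mathsf{col}}}
\newcommand{\PrB}{\widehat P_{\mathrm{rB}}}
\newcommand{\PcB}{\widehat P_{\mathrm{cB}}}
\newcommand{\PRS}{P_{\mathrm{RS}}}
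\newcommand{\QRS}{Q_{\mathrm{RS}}}

\title{Parabolic comparison and cells in the Gelfand
\texorpdfstring{$S_n$}{S(n)}-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang used quantum groups of types $C$ and $D$ to prove that the cells
of the two Gelfand $W$-graphs of the symmetric group are their molecules,
and that arrows weakly lower the Beissinger insertion shape in dominance
order. We give a short proof that treats both graphs at once and stays
inside the Hecke algebra. A vertex of minimal shape determines a
homomorphism from a parabolic Kazhdan--Lusztig module. Moving an entry
of largest degree in its matrix along dual equivalence moves shows that
every entry is $0$ or $1$, and that the image is spanned by a single
molecule. The same argument identifies each cell with a
Kazhdan--Lusztig left cell.
\end{abstract}

\section{Introduction}

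The row and column Gelfand graphs $\mGamma$ and $\nGamma$ of Marberg and
Zhang \cite{MZ22} are $W$-graphs for $S_d$ whose vertices are indexed by
the set $I_d$ of involutions. Each describes a module for the Hecke
algebra in terms of a canonical basis $\{b_w\}$. An arrow $y\to z$
records that $b_z$, with $z\ne y$, occurs in $H_ib_y$ for some generator
$H_i$. The strongly connected components for these arrows are the
\emph{cells}. The connected components for the bidirected edges alone
are the \emph{molecules}.

In \cite{MZ24}, Marberg and Zhang attached standard tableaux $\PrB(w)$
and $\PcB(w)$ to each $w\in I_d$ and showed that their shapes classify
the molecules. They conjectured that no two molecules lie in one cell.
Dai and Zhang showed that one particular molecule is a cell \cite{DZ},
and Zhang proved the conjecture in the stronger form below
\cite[Theorem~1.1]{Zhang}. Our purpose is to give a simpler proof.

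Let $\lambda_{\mathrm r}(w)$ and $\lambda_{\mathrm c}(w)$ be the shapes
of $\PrB(w)$ and $\PcB(w)$. We use $\preceq$ for dominance order, so
$\nu\preceq\lambda$ means $\nu_1+\dots+\nu_r\le\lambda_1+\dots+\lambda_r$
for all $r$, and $\prec$ for its strict form.

\begin{theorem}[Zhang]\label{thm:main}
The following hold for every $d\geq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In $\mGamma$, the cells, the molecules and the fibers of
$\lambda_{\mathrm r}$ coincide, and $y\to z$ implies
$\lambda_{\mathrm r}(z)\preceq\lambda_{\mathrm r}(y)$.
\item In $\nGamma$, the cells, the molecules and the fibers of
$\lambda_{\mathrm c}$ coincide, and $y\to z$ implies
$\lambda_{\mathrm c}(z)\preceq\lambda_{\mathrm c}(y)$.
\end{enumerate}
For either graph and any set $\mathcal D$ of partitions of $d$ that is
closed downward under $\preceq$, the $b_w$ with shape in $\mathcal D$
span a Hecke submodule over $\Z[v,v^{-1}]$. This submodule is saturated,
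meaning that the quotient is torsion-free.
\end{theorem}

Zhang realizes the two modules as weight spaces of based modules built
from quantum groups of types $C$ and $D$. He then removes extreme
constituents one at a time, following Lusztig \cite[\S27.1]{Lusztig}.
We keep this pattern of induction but need neither realization.

For $W$-graphs that are admissible in the sense of Stembridge
\cite{Stembridge}, Chmutov described the type-$A$ molecules
\cite{Chmutov}, and Nguyen proved that the cells are Kazhdan--Lusztig
cells \cite{Nguyen}. Admissibility requires nonnegative weights, and
the Gelfand graphs are in general not admissible \cite{MZ22}.
Dominance theorems for bases of the regular representation were proved
by Geck for the Kazhdan--Lusztig basis \cite{Geck06} and by Pylyavskyy
for positive bases of the group algebra \cite{Pylyavskyy}. In that
setting both left and right multiplication are available.

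Several of our tools are borrowed. Moving two vertices together by star
operations goes back to Vogan \cite{Vogan} and to Kazhdan and Lusztig
\cite[\S4]{KL}. Lemma~\ref{lem:bond} is a case of Stembridge's bonding
rule \cite{Stembridge}. For a change of basis,
Lemma~\ref{lem:transport}(c) is due to Jensen
\cite[Corollary~4.7]{Jensen}; see also \cite[Lemma~3.8]{Pylyavskyy}.
Parabolic Kazhdan--Lusztig elements are central to \cite{Geck06}, and
leading terms of $W$-graph matrices are studied in \cite{Geck09,Hahn}.
Our contribution is the degree argument that combines these tools in
Proposition~\ref{prop:minimal}.

The argument runs as follows. Take a molecule of minimal shape $\lambda$
and its vertex $y_0$ whose tableau is filled column by column. There is
a homomorphism from a parabolic Kazhdan--Lusztig module that sends the
generator to $b_{y_0}$, and its matrix entries are polynomials in
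$v+v^{-1}$. An entry of largest degree joins two vertices with the same
descent set, so dual equivalence moves can be applied to both without
changing the entry. Minimality of $\lambda$ lets these moves carry it to
the row of the generator, where the only nonzero entry is $1$. Hence
the matrix is constant, and its image turns out to be the span of the
molecule. We pass to the quotient and repeat.

Section~\ref{sec:prelim} states everything that we quote: the
construction of the graphs, two results on insertion from \cite{MZ24},
and textbook facts about tableaux and the Kazhdan--Lusztig basis. The
insertion results belong to the classification of molecules, on which
\cite{Zhang} also relies, and they say nothing about one-way arrows.
No result of \cite{Zhang} is used. Section~\ref{sec:criterion} proves a
criterion for general $W$-graphs of $S_d$, and Section~\ref{sec:gelfand}
applies it to the two Gelfand graphs.

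\section*{AI Usage}
This paper, including its proofs, was written by an AI system.
No step depends on a computer calculation.

\section{Preliminaries}\label{sec:prelim}

Write $\A=\Z[v,v^{-1}]$, $[d]=\{1,\dots,d\}$ and $s_i=(i,i+1)$. The Hecke
algebra $\Hh$ of $S_d$ over $\A$ has standard basis $\{H_x\}$, with
generators $H_i=H_{s_i}$ satisfying $(H_i-v)(H_i+v^{-1})=0$. Set
\[
 t=v+v^{-1},\qquad C_i=H_i+v^{-1}.
\]
In these terms the braid relation reads
\begin{equation}\label{eq:braid}
 C_jC_kC_j-C_j=C_kC_jC_k-C_k\qquad(|j-k|=1).
\end{equation}

\subsection{\texorpdfstring{$W$}{W}-graphs and the Gelfand graphs}

In this paper a \emph{$W$-graph} $\Gamma$ is a finite set $V$ with labels
$\tau(y)\subseteq[d-1]$ and a symmetric weight function
$\omega:V\times V\to\Z$, such that
\begin{equation}\label{eq:wgraph}
 C_ib_y=
 \begin{cases}
 t\,b_y,&i\in\tau(y),\\[1mm]
 \displaystyle\sum_{z:\ i\in\tau(z)}\omega(y,z)\,b_z,&i\notin\tau(y)
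 \end{cases}
\end{equation}
makes $M(\Gamma)=\bigoplus_{y\in V}\A b_y$ an $\Hh$-module. Thus $y\to z$
exactly when $\omega(y,z)\ne0$ and $\tau(z)\not\subseteq\tau(y)$. These
are the reduced arrows of \cite{Zhang}, whose ascent labels are the
complements of our labels. By \eqref{eq:wgraph}, every vector in
$C_iM(\Gamma)$ is a combination of the $b_z$ with $i\in\tau(z)$. If a set
$K$ of vertices spans a submodule, then $K$ and $V\setminus K$ inherit
$W$-graph structures, which describe the submodule and the quotient.

We treat the \emph{row case} and the \emph{column case} together. Let
$w\in I_d$ have fixed points $c_1<\dots<c_m$. Its \emph{completion} is
the fixed-point-free involution $\widehat w\in S_{2d}$ formed from the
two-cycles of $w$, the cycles $(c_j,d+j)$ in the row case or
$(c_j,d+m+1-j)$ in the column case, and consecutive pairs of the
remaining letters. If $z=s_kws_k\neq w$, then $w$ fixes at most one of
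$k,k+1$, so conjugation keeps the fixed points in order and
$\widehat z=s_k\widehat ws_k$. Define
\[
 \tau(w)=
 \begin{cases}
 \{i\in[d-1]:\widehat w(i)>\widehat w(i+1)\}&\text{in the row case},\\
 \{i\in[d-1]:\widehat w(i)>\widehat w(i+1),\ \widehat w(i)\ne i+1\}
   &\text{in the column case}.
 \end{cases}
\]
The Gelfand module has an $\A$-basis $\{X_w:w\in I_d\}$. With
$w'=s_iws_i$, the action is
\begin{equation}\label{eq:standard}
 H_iX_w=
 \begin{cases}
 X_{w'},&w'\ne w,\ i\notin\tau(w),\\
 X_{w'}+(v-v^{-1})X_w,&w'\ne w,\ i\in\tau(w),\\
 -v^{-1}X_w,&w'=w,\ i\notin\tau(w),\\
 vX_w,&w'=w,\ i\in\tau(w).
 \end{cases}
\end{equation}
It has a bar involution, compatible with $\bar v=v^{-1}$ and
$\overline{H_i}=H_i^{-1}$, that fixes $X_w$ for
$w=s_1s_3\cdots s_{2p-1}$ and $0\le 2p\le d$. Its canonical basis consists
of the unique bar-invariant vectors
\[
 b_z=\sum_yp_{yz}X_y\ \in\
 X_z+\sum_{\ell(\widehat y)<\ell(\widehat z)}v^{-1}\Z[v^{-1}]X_y .
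\]
These satisfy \eqref{eq:wgraph} with $\omega(y,z)$ equal to the
coefficient of $v^{-1}$ in $p_{yz}+p_{zy}$. The resulting $W$-graphs are
$\mGamma$ and $\nGamma$; see \cite[Theorems~1.7, 1.8 and~1.10]{MZ22} and
\cite[Theorems~3.5 and~3.6 and equations~(3.6)--(3.8)]{MZ24}.

\subsection{Tableaux and insertion}

Let $\SYT_d$ be the set of standard tableaux with $d$ boxes. For such a
tableau $T$, let $\Des T$ be the set of $i$ such that $i+1$ is in a lower
row than $i$. For $1<i<d$, the dual equivalence move $D_i$ looks at the
letters $i-1,i,i+1$ in the row reading word of $T$. It fixes $T$ if $i$
is the middle one of the three, and otherwise exchanges the two outer
ones. The following facts are classical; see \cite{Haiman},
\cite[Appendix~A3]{BB} and \cite[Theorem~2.3]{MZ24}.
\begin{enumerate}[label=\textup{(T\arabic*)},ref=T\arabic*]
\item\label{T1} The map $D_i$ is a shape-preserving involution. It moves
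$T$ if and only if exactly one of $i-1,i$ is in $\Des T$. In that case
$\Des D_iT$ contains the other index and not this one.
\item\label{T2} Any two standard tableaux of the same shape are related
by a sequence of these moves.
\item\label{T3} Under the Robinson--Schensted bijection, $\Des\PRS(x)$
and $\Des\QRS(x)$ are the left and right descent sets of $x\in S_d$. If
$D_i$ moves $\PRS(x)$, then the permutation with tableaux
$(D_i\PRS(x),\QRS(x))$ is $s_{i-1}x$ or $s_ix$.
\end{enumerate}

Let $T_\lambda$ be the tableau of shape $\lambda$ obtained by writing
$1,\dots,d$ down the columns, from left to right. Put
$J_\lambda=\Des T_\lambda$.

\begin{lemma}\label{lem:dominance}
If $T\in\SYT_d$ and $J_\lambda\subseteq\Des T$, then
$\shape T\preceq\lambda$, with equality only for $T=T_\lambda$.
\end{lemma}
\begin{proof}
The letters in any one column of $T_\lambda$ occupy successively lower
rows of $T$. So each letter is at least as low in $T$ as in $T_\lambda$.
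Counting the letters in the first $r$ rows gives the inequality. If the
shapes agree, no letter can have changed rows.
\end{proof}

For a fixed-point-free involution $u\in S_{2d}$, the Beissinger tableau
$\mathbf P(u)$ is built from the cycles $(a,b)$ of $u$, with $a<b$, in
increasing order of $b$ \cite{Beissinger,MZ24}. At each step $a$ is added
by Schensted row insertion, creating a box $(r,c)$. Then $b$ is placed at
the end of row $r+1$ in the row case, or of column $c+1$ in the column
case. For $w\in I_d$, let $P(w)$ be the part of $\mathbf P(\widehat w)$
with entries in $[d]$. This is $\PrB(w)$ in the row case and $\PcB(w)$ in
the column case \cite[Lemmas~3.13 and~3.16]{MZ24}. We quote two results.
\begin{enumerate}[label=\textup{(B\arabic*)},ref=B\arabic*]
\item\label{B1} \cite[Theorems~3.14 and~3.17]{MZ24}.
The map $P:I_d\to\SYT_d$ is a bijection.
\item\label{B2} \cite[Theorems~2.9 and~2.13]{MZ24}.
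Let $u\in S_{2d}$ be a fixed-point-free involution, let $1<i<2d$, and put
$A=\{i-1,i,i+1\}$. For $j\in A$ set $e(j)=u(j)$, except that $e(j)=j$ in
the column case when $u(j)\in A$. If $e$ is monotone, then $D_i$ fixes
$\mathbf P(u)$. Otherwise $D_i\mathbf P(u)=\mathbf P(s_kus_k)$, where
$k\in\{i-1,i\}$ is such that the third value of $e$ lies between $e(k)$
and $e(k+1)$.
\end{enumerate}

\subsection{Parabolic Kazhdan--Lusztig graphs}

Let $\uH_x\in H_x+\sum_{y<x}v^{-1}\Z[v^{-1}]H_y$ be the Kazhdan--Lusztig
basis of $\Hh$. We need only its first properties
\cite[\S\S2.3--2.4]{KL}, \cite[Chapter~6]{BB}. Under left multiplication
it satisfies \eqref{eq:wgraph}, with $\tau(x)$ the left descent set and
$\omega$ the symmetrized $\mu$-function. One has $\omega(x,s_ix)=1$. If
$s_ix>x$, then $C_i\uH_x-\uH_{s_ix}$ is an integer combination of the
$\uH_y$ with $y<x$. Finally, if $x\to y$, then every right descent of $x$
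is a right descent of $y$.

For $J\subseteq[d-1]$, let $W_J=\langle s_j:j\in J\rangle$, with longest
element $w_J$. Let $V_J$ be the set of permutations whose right descent
set contains $J$. These are the products $aw_J$, where $a$ is shortest in
its coset $aW_J$. By the last property above, the $\uH_x$ with $x\in V_J$
span a left ideal. We call its $W$-graph $\Gamma_J$.

\begin{lemma}\label{lem:universal}
Let $y_0$ be a vertex of a $W$-graph $\Gamma$ with $J\subseteq\tau(y_0)$.
There is an $\Hh$-homomorphism $\phi:M(\Gamma_J)\to M(\Gamma)$ with
$\phi(\uH_{w_J})=b_{y_0}$, and its matrix in the two vertex bases has
entries in $\Z[t]$.
\end{lemma}
\begin{proof}
We have $H_j\uH_{w_J}=v\uH_{w_J}$ for $j\in J$. For $a$ shortest in its
coset, $H_a\uH_{w_J}$ is $\uH_{aw_J}$ plus terms of smaller length, so
these products form a basis of $M(\Gamma_J)$. Hence $M(\Gamma_J)$ is
induced from the rank-one module on which each $H_j$ with $j\in J$ acts
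by $v$. Since $H_jb_{y_0}=vb_{y_0}$ for these $j$, the map $\phi$ exists.

If $x\in V_J$ and $x\ne w_J$, choose $i$ with $s_ix<x$ and $s_ix\in V_J$.
Then $\uH_x$ equals $C_i\uH_{s_ix}$ minus an integer combination of
$\uH_y$ with $y\in V_J$ shorter than $x$. The matrix of $C_i$ on
$M(\Gamma)$ has entries in $\Z[t]$, so the last assertion follows by
induction on length.
\end{proof}

\section{A general criterion}\label{sec:criterion}

\subsection{Tableau labellings}

\begin{definition}
A \emph{tableau labelling} of a $W$-graph is a map $P:V\to\SYT_d$ with
two properties.
\begin{enumerate}[label=\textup{(C\arabic*)},ref=C\arabic*,noitemsep]
\item\label{C1} $\tau(y)=\Des P(y)$ for every vertex $y$.
\item\label{C2} If $D_iP(y)\ne P(y)$, then some vertex $z$ has
$P(z)=D_iP(y)$ and $\omega(y,z)=1$.
\end{enumerate}
We write $\shape(y)$ for the shape of $P(y)$.
\end{definition}

For example, $\PRS$ is a tableau labelling of every $\Gamma_J$. This
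follows from \eqref{T3}, since the permutation described there has the
same right descents as $x$.

\begin{lemma}\label{lem:bond}
In the situation of \eqref{C2}, write $\{i-1,i\}=\{j,k\}$ with
$j\in\tau(y)$ and $k\notin\tau(y)$. Then $z$ is the only vertex with
$\omega(y,z)\neq0$, $k\in\tau(z)$ and $j\notin\tau(z)$.
\end{lemma}
\begin{proof}
The vertex $z$ has these properties by \eqref{T1}. Apply \eqref{eq:braid}
to $b_y$ and take the coefficient of $b_y$. The right side lies in
$C_kM(\Gamma)$ and contributes zero. The left side is
$t(C_jC_kb_y-b_y)$. Therefore
\[
 \sum_{z':\ k\in\tau(z'),\ j\notin\tau(z')}\omega(y,z')^2=1,
\]
and the term $z'=z$ already equals $1$.
\end{proof}

We can now set $D_iy=z$ in the situation of \eqref{C2}, and $D_iy=y$
otherwise. By the lemma and the symmetry of $\omega$, this defines an
involution of $V$ with $P(D_iy)=D_iP(y)$. Call the orbits of these
involutions \emph{classes}. The shape is constant on a class. If
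$D_iy\ne y$, then the labels of $y$ and $D_iy$ are incomparable, so the
two vertices form a bidirected edge.

\begin{theorem}[Tableau criterion]\label{thm:criterion}
Let $\Gamma$ be a $W$-graph with a tableau labelling. If $y\to z$, then
either $y$ and $z$ lie in the same class or $\shape(z)\prec\shape(y)$.
The cells, the molecules and the classes of $\Gamma$ all coincide.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Leading entries of a homomorphism}

Let $\Gamma'$ and $\Gamma$ be $W$-graphs with tableau labellings. Let
$\phi:M(\Gamma')\to M(\Gamma)$ be a nonzero homomorphism of the form
\[
 \phi(b_x)=\sum_yf(x,y)\,b_y,\qquad f(x,y)\in\Z[t].
\]
Call a pair $(x,y)$ \emph{leading} if $f(x,y)$ has the largest degree
among all nonzero entries.

\begin{lemma}\label{lem:transport}
Let $x$ be a vertex of $\Gamma'$ and $y$ a vertex of $\Gamma$.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
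\item If $f(x,y)\ne0$, then $\tau(x)\subseteq\tau(y)$.
\item If $(x,y)$ is leading, then $\tau(x)=\tau(y)$.
\item If $\tau(x)=\tau(y)$, then $f(D_ix,D_iy)=f(x,y)$ for all $1<i<d$.
\end{enumerate}
In particular, the moves $(x,y)\mapsto(D_ix,D_iy)$ take leading pairs to
leading pairs and preserve their entries.
\end{lemma}
\begin{proof}
If $k\in\tau(x)$, then $t\phi(b_x)=C_k\phi(b_x)$ involves only vertices
whose labels contain $k$. This proves (a).

If $k\in\tau(y)\setminus\tau(x)$, the coefficient of $b_y$ in
$\phi(C_kb_x)=C_k\phi(b_x)$ gives
\begin{equation}\label{eq:intertwine}
 \sum_{x':\ k\in\tau(x')}\omega(x,x')f(x',y)
 =t\,f(x,y)+\sum_{y':\ k\notin\tau(y')}f(x,y')\,\omega(y',y).
\end{equation}
So $tf(x,y)$ is an integer combination of entries of $f$, and $(x,y)$
cannot be leading. Together with (a), this proves (b).

In (c), the move $D_i$ fixes both vertices or neither, by \eqref{T1}.
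Suppose it fixes neither, and write $\{i-1,i\}=\{j,k\}$ with
$j\in\tau(x)$ and $k\notin\tau(x)$. Use \eqref{eq:intertwine} for the pair
$(x,D_iy)$, noting that $\tau(D_iy)$ contains $k$ but not $j$. By (a), we
have $f(x,D_iy)=0$, a nonzero term on the left has $j\notin\tau(x')$, and
a nonzero term in the sum on the right has $j\in\tau(y')$.
Lemma~\ref{lem:bond}, applied to $x$ and to $D_iy$, leaves only $x'=D_ix$
and $y'=y$. Both weights are $1$, so $f(D_ix,D_iy)=f(x,y)$.
\end{proof}

\subsection{Classes of minimal shape}

\begin{proposition}\label{prop:minimal}
Let $\Gamma$ be a $W$-graph with a tableau labelling, and let $K$ be a
class of shape $\lambda$. If no vertex has shape $\prec\lambda$, then the
$b_y$ with $y\in K$ span a submodule of $M(\Gamma)$.
\end{proposition}
\begin{proof}
By \eqref{T2}, some $y_0\in K$ has $P(y_0)=T_\lambda$. Put $J=J_\lambda$.
Let $\phi:M(\Gamma_J)\to M(\Gamma)$ be the map of
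Lemma~\ref{lem:universal}, with matrix $f$. We show that its image is the
span of $K$.

The permutation $w_J$ reverses the letters in each column of
$T_\lambda$, so $\PRS(w_J)=\QRS(w_J)=T_\lambda$. For $x\in V_J$ we have
$J\subseteq\Des\QRS(x)$. Lemma~\ref{lem:dominance} and the
Robinson--Schensted bijection therefore give
\begin{equation}\label{eq:source}
 \shape(x)\preceq\lambda,\qquad\text{and}\qquad
 \PRS(x)=T_\lambda\ \Longrightarrow\ x=w_J.
\end{equation}

Take any leading pair $(x,y)$, and let $\nu=\shape(x)$. By \eqref{T2} and
Lemma~\ref{lem:transport}, simultaneous moves carry it to a leading pair
$(x_1,y_1)$ with $\PRS(x_1)=T_\nu$. Then
$\Des P(y_1)=\tau(y_1)=\tau(x_1)=J_\nu$, so Lemma~\ref{lem:dominance} and
\eqref{eq:source} give
\[
 \shape(y_1)\preceq\nu\preceq\lambda .
\]
The hypothesis on $\lambda$ forces $\nu=\lambda$. Hence $x_1=w_J$ by
\eqref{eq:source}, and $y_1=y_0$ because $\phi(\uH_{w_J})=b_{y_0}$.

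Thus the leading pairs form the single orbit $O$ of $(w_J,y_0)$ under
simultaneous moves, and their entries all equal $f(w_J,y_0)=1$. The
largest degree is therefore zero, so \emph{every} nonzero entry is
leading. In other words, $f$ is the indicator function of $O$. In
particular, the image of $\phi$ lies in the span of $K$.

Conversely, write $y\in K$ as $gy_0$, where $g$ is a sequence of moves,
and put $x=gw_J$. For any vertex $y'$, the pair $(x,y')$ lies in $O$ if
and only if $(w_J,g^{-1}y')$ does. This happens only for
$g^{-1}y'=y_0$. Hence $\phi(\uH_x)=b_y$.
\end{proof}

When a class spans a submodule, deleting it leaves a $W$-graph with a
tableau labelling. The remaining classes, and the arrows between the
remaining vertices, are unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We use induction on the number of vertices. Let $y\to z$. If no vertex
has shape $\prec\shape(y)$, then the class of $y$ spans a submodule by
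Proposition~\ref{prop:minimal}, and so it contains $z$. Otherwise choose
a class $K$ whose shape is minimal among those $\prec\shape(y)$. If
$z\in K$, we are done. If not, $K$ spans a submodule by the same
proposition, and we delete it and apply the induction hypothesis.

It follows that a closed directed path stays in one class, so each cell
lies in a class. Each class lies in a molecule, and each molecule lies in
a cell. The three partitions of $V$ are therefore equal.
\end{proof}

The proof also gives the conclusion of Nguyen's theorem \cite{Nguyen},
with a tableau labelling assumed in place of admissibility.

\begin{corollary}\label{cor:KL}
In a $W$-graph with a tableau labelling, a cell $K$ of shape $\lambda$ is
isomorphic, with its labels and weighted arrows, to the Kazhdan--Lusztig
left cell $L=\{x\in S_d:\QRS(x)=T_\lambda\}$.
\end{corollary}
\begin{proof}
Delete the classes of shape $\prec\lambda$ one at a time, always choosing
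one of minimal shape. Then take $\phi$ as in
Proposition~\ref{prop:minimal}. By \eqref{T2} and \eqref{T3}, the class of
$w_J$ is $L$. So $\phi$ kills $\uH_x$ for $x\in V_J\setminus L$, and it
sends $\uH_{gw_J}$ to $b_{gy_0}$. The surjection $gw_J\mapsto gy_0$ from
$L$ to $K$ preserves tableaux. It is injective because $\PRS$ is
injective on $L$. Applying $\phi$ to \eqref{eq:wgraph} shows that it
preserves the coefficients of every $C_i$.
\end{proof}

\section{The row and column graphs}\label{sec:gelfand}

In this section $\Gamma$ is $\mGamma$ or $\nGamma$, and $P$ is the
corresponding map $\PrB$ or $\PcB$.

\subsection{Checking the two conditions}

\begin{lemma}\label{lem:weight-one}
If $y\in I_d$ and $z=s_kys_k\ne y$, then $\omega(y,z)=1$.
\end{lemma}
\begin{proof}
By symmetry, assume $\widehat y(k)<\widehat y(k+1)$. Then
$k\in\tau(z)\setminus\tau(y)$ and $\ell(\widehat z)>\ell(\widehat y)$, so
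$H_kb_z=vb_z$ and $p_{zy}=0$. By \eqref{eq:standard}, the coefficient of
$X_y$ in $H_kb_z$ is $p_{zz}=1$. Hence $p_{yz}=v^{-1}$.
\end{proof}

\begin{proposition}\label{prop:labelling}
The map $P$ is a tableau labelling of $\Gamma$.
\end{proposition}
\begin{proof}
Fix $w\in I_d$. For $1<i<d$, define $A$ and $e$ as in \eqref{B2} with
$u=\widehat w$. The move $D_i$ commutes with deleting the entries larger
than $d$. So if $e$ is monotone, then $D_iP(w)=P(w)$.

Suppose $e$ is not monotone, and take $k$ as in \eqref{B2}. Then $e(k)$
and $e(k+1)$ are not consecutive integers. They would be consecutive if
$w$ exchanged $k$ and $k+1$, and also if $w$ fixed both. Hence
$z=s_kws_k\ne w$ and $\widehat z=s_k\widehat ws_k$. Now \eqref{B2} gives
$D_iP(w)=P(z)$, which differs from $P(w)$ by \eqref{B1}. With
Lemma~\ref{lem:weight-one}, this proves \eqref{C2}. It also shows that
$D_i$ moves $P(w)$ if and only if $e$ is not monotone.

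For \eqref{C1}, we first check that an index $k\in\{i-1,i\}$ lies in
$\tau(w)$ if and only if $e(k)>e(k+1)$. In the row case this is the
definition. In the column case both statements fail when
$\widehat w(k)=k+1$. Otherwise at most one of
$\widehat w(k),\widehat w(k+1)$ lies in the interval $A$, and replacing it
by another element of $A$ does not affect the comparison.

Thus $\tau(w)$ contains exactly one of $i-1,i$ if and only if $e$ is not
monotone. By \eqref{T1} and the preceding paragraphs, the same is true of
$\Des P(w)$. As this holds for all $1<i<d$, the two sets are equal
provided they agree at the index $1$, where we may assume $d\ge2$.

Larger letters never displace $1$ or $2$ during insertion. If
$\widehat w(1)=2$, then $(1,2)$ is the first cycle inserted. It produces a
column in the row case and a row in the column case, in agreement with
$\tau(w)$. If $\widehat w(1)\ne2$, then both $1$ and $2$ enter by
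Schensted insertion, and $2$ ends up below $1$ exactly when it enters
first. This means $\widehat w(1)>\widehat w(2)$, that is, $1\in\tau(w)$.
\end{proof}

\subsection{Cells, shapes, and submodules}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:labelling}, Theorem~\ref{thm:criterion} applies
to both graphs. By \eqref{B1} and \eqref{T2}, the classes are the fibers
of the insertion shape. This proves (a) and (b).

If $\mathcal D$ is closed downward, then no arrow leaves the set of
vertices with shape in $\mathcal D$, so these vertices span a submodule.
The quotient is free over $\A$ on the remaining canonical basis vectors,
and hence is torsion-free.
\end{proof}

By Corollary~\ref{cor:KL}, the row and column cells of shape $\lambda$ are
both isomorphic to the same Kazhdan--Lusztig left cell.

\subsection{A rank-four example}

\begin{example}
In the row graph for $S_4$, let $\alpha,\beta,\gamma$ be the canonical
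vectors of $(12)(34)$, $(13)(24)$ and $(14)(23)$. They span a submodule.
Their labels are $\{1,3\}$, $\{2\}$ and $\{1,2,3\}$, and their shapes are
$(2,2)$, $(2,2)$ and $(1^4)$. From \eqref{eq:standard} one finds
\[
 C_2\alpha=\beta,\qquad C_1\beta=C_3\beta=\alpha+\gamma .
\]
Take $\lambda=(2,2)$, so that $J=\{1,3\}$, and send $\uH_{w_J}$ to
$\alpha$. The recursion in Lemma~\ref{lem:universal} gives
\[
\begin{array}{c|cccccc}
 x&2143&3142&3241&4132&4231&4321\\ \hline
 \phi(\uH_x)&\alpha&\beta&\gamma&\gamma&t\gamma&(t^2-2)\gamma
\end{array}
\]
The matrix is not constant, because $\lambda$ is not minimal. Its leading
entry $t^2-2$ joins two vertices with the same label $\{1,2,3\}$, as
Lemma~\ref{lem:transport} requires. After the class of shape $(1^4)$ is
deleted, the images become $\alpha,\beta,0,0,0,0$, as in
Proposition~\ref{prop:minimal}.
\end{example}

\end{document}
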